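\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\la}{\bm\lambda}
\newcommand{\si}{\hat{\bm\sigma}}
\newcommand{\J}{\hat{\bf J}}
\begin{document}

\begin{center}
{\Large\bf Spin correlations and the limits of an incoherent description for arbitrary analyzers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Inequalities for the spin correlations of two particles are studied in local hidden state models, in which the second particle is in an incoherent mixture of preexisting spin states. For two spin-1/2 particles, one inequality for the correlation tensor is proved to be necessary and sufficient for such a model to describe all analyzers (POVMs). This holds on an explicit open set of states, with polarizations allowed and no symmetry assumed. When the second particle has spin 1, a new inequality is derived. It is violated with three-outcome analyzers in an open set of states that have a model for all projective measurements. General analyzers are therefore strictly more powerful than projective ones in revealing Einstein--Podolsky--Rosen steering.
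\end{abstract}

\section{Introduction}

A measurement on one particle of a correlated pair changes the state assigned to the other. Since the work of Einstein, Podolsky and Rosen \cite{epr}, one asks when this change can be understood as a mere selection from states prepared in advance. Lednick\'y and Lyuboshitz \cite{ll} considered incoherent mixtures of factorizable states of two spin-1/2 particles. They showed that the spin correlation tensor of such a mixture obeys
\begin{equation}\label{old}
|T_{ii}+T_{kk}|\le 1\quad(i\ne k),\qquad |\tr T|\le 1,
\end{equation}
as well as the Bell inequality. These conditions are only necessary. The mixtures themselves are characterized by the partial transposition test \cite{ppt}.

A violation of (\ref{old}) does not yet exclude selection from preexisting states of the second particle \cite{werner}. To exclude it one must rule out all local hidden state models, and the effect is then called steering \cite{wjd}. For unpolarized pairs and projective measurements the exact condition on $T_{ik}$ was found in \cite{jevtic,nv}. It is now applied to top quarks \cite{han}.

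General analyzers have proved harder. They give the same threshold as projective ones for a singlet mixed with white noise \cite{zc,renner}, for all unpolarized spin-1/2 pairs \cite{zhang,zkc}, and for Werner states in any dimension \cite{zchen}. The same has been conjectured for every spin-1/2 pair \cite{nng}. For polarized pairs, Ref.~\cite{zhang} gives a sufficient condition for a model to exist. Song and Bae \cite{sb} construct models for analyzers with up to three outcomes. They extend them to all analyzers if 5\% of the answers are made random, or if the hidden ensemble has a symmetry axis and a bounded elongation.

We prove two results. First, the exact condition for all analyzers is obtained on an explicit open subset of the 15-dimensional space of spin-1/2 pair states (Sections 4--6). No noise is added and no symmetry is required. Second, the equivalence of general and projective analyzers fails when the second particle has spin 1 (Section 7). It was known that they can differ for a prescribed hidden ensemble \cite{zc}, and that in higher dimensions three outcomes can do more than two \cite{ng}. To our knowledge, no state was known, in any dimension, in which a particle can be steered by general measurements but not by projective ones.

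\section{Two-particle density matrix and conditional states}

In the notation of \cite{ll}, the density matrix of two spin-1/2 particles is
\begin{equation}\label{rho}
\hat\rho=\frac14\Big[\hat I\otimes\hat I+({\bf P}_1\cdot\si)\otimes\hat I+\hat I\otimes({\bf P}_2\cdot\si)+\sum_{i,k}T_{ik}\,\hat\sigma_i\otimes\hat\sigma_k\Big].
\end{equation}
An outcome of a measurement on the first particle corresponds to an operator $\hat E=e_0\hat I+{\bf e}\cdot\si$. It leaves the second particle in the unnormalized state $\Phi(\hat E)=\tr_1[(\hat E\otimes\hat I)\hat\rho]$. We write $(r_0,{\bf r})$ for the operator $\frac12(r_0\hat I+{\bf r}\cdot\si)$ of the second particle, and $K$ for the transpose of the matrix $T$. Then
\begin{equation}\label{phi}
\Phi(\hat E)=(e_0+{\bf P}_1\cdot{\bf e},\ e_0{\bf P}_2+K{\bf e}).
\end{equation}

Brackets $\langle\dots\rangle$ denote the uniform average over a unit vector $\la$, and $\langle\dots\rangle_c$ that over a unit vector ${\bf c}$. For a unit vector ${\bf s}$ and any vector ${\bf b}$, direct integration gives
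\begin{equation}\label{id}
\begin{gathered}
2\langle|{\bf c}\cdot{\bf s}|\rangle_c=1,\qquad
2\langle{\bf c}\,\sgn({\bf c}\cdot{\bf s})\rangle_c={\bf s},\\
8\langle|{\bf c}\cdot{\bf s}|\,({\bf c}\cdot{\bf b})^2\rangle_c=|{\bf b}|^2+({\bf b}\cdot{\bf s})^2 .
\end{gathered}
\end{equation}
The strength of the correlations will be measured by
\begin{equation}\label{S}
S=2\langle|K\la|\rangle=2\langle|T{\bf c}|\rangle_c .
\end{equation}
The two averages agree because $K$ and $T$ have the same singular values. For $\det T\ne0$ we also put
\begin{equation}\label{defs}
{\bf b}=T^{-1}{\bf P}_1,\quad b=|{\bf b}|,\quad
{\bf s}(\la)=\frac{K\la}{|K\la|},\quad
g(\la)=\frac{2|K\la|}{S},\quad \xi(\la)={\bf b}\cdot{\bf s}.
\end{equation}
Here $g$ is even with $\langle g\rangle=1$, while ${\bf s}$ and $\xi$ are odd.

\section{Spin analyzers and incoherent models}

A general analyzer (POVM) is a finite set of operators $\hat E_j\ge0$ with $\sum_j\hat E_j=\hat I$. A projective analyzer of a spin-1/2 particle has the two elements $\frac12(\hat I\pm{\bf n}\cdot\si)$. The asymmetric decays used in \cite{ll} amount to projective analyzers with a random axis and a noisy readout.

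A class of analyzers of the first particle has an {\it incoherent model}, or local hidden state model \cite{wjd}, if there is one probability distribution $\mu$ of states $\hat\tau_\omega$ of the second particle such that, for each analyzer of the class,
\begin{equation}\label{model}
\Phi(\hat E_j)=\int p_j(\omega)\,\hat\tau_\omega\,d\mu(\omega),\qquad p_j\ge0,\quad\sum_jp_j=1 .
\end{equation}
The responses $p_j$ may depend on the analyzer in any way. By splitting mixed states we may always take the $\hat\tau_\omega$ pure. Every mixture of factorizable states has such a model for all analyzers. In turn, Eq.~(\ref{model}) implies every Bell inequality for the analyzers concerned, whatever is measured on the second particle.

Let an invertible filter $\hat F$ act on the second particle, so that $\hat\rho$ becomes $(\hat I\otimes\hat F)\hat\rho\,(\hat I\otimes\hat F^\dagger)$ up to normalization. This does not affect the existence of a model \cite{quintino}: one replaces $\hat\tau_\omega$ by $\hat F\hat\tau_\omega\hat F^\dagger$ and absorbs the trace in $\mu$.

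\section{Incoherent bound on the correlation tensor}

A model for projective analyzers implies the known inequality \cite{jevtic,nv}
\begin{equation}\label{main}
S\le1 .
\end{equation}
To see this, measure the second spin along ${\bf c}$ and the first along $T{\bf c}$. The mean product of the results $\pm1$ is $|T{\bf c}|$. By Eq.~(\ref{model}) it is at most $\int|{\bf c}\cdot{\bf s}_\omega|\,d\mu$, where ${\bf s}_\omega$ is the polarization in the state $\hat\tau_\omega$. Averaging over ${\bf c}$ gives (\ref{main}).

Our first result is the converse for all analyzers. {\it Let $\det T\neq0$, and let the polarizations satisfy}
\begin{gather}
{\bf P}_2=\langle g\,\xi\,{\bf s}\rangle,\label{bal}\\
3b^2<1,\qquad S\,|K^{-1}{\bf b}|\le(1-b)(1-3b^2).\label{small}
\end{gather}
{\it Then the inequality (\ref{main}), the existence of an incoherent model for projective analyzers, and the existence of one for all analyzers are equivalent.} The proof occupies Sections 5 and 6.

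Condition (\ref{bal}) only fixes the choice of a filter. More precisely, {\it the states which a filter on the second particle brings to the form (\ref{bal}), with $\det T\ne0$ and strict inequalities (\ref{small}), make up an open subset of the state space.} For these states, (\ref{main}) evaluated after the filter is the exact criterion.

Indeed, take a state of this form and apply $\hat F=\hat I+\frac12\bm\theta\cdot\si$. To first order in $\bm\theta$, the operator $(r_0,{\bf r})$ becomes $(r_0+\bm\theta\cdot{\bf r},\,{\bf r}+r_0\bm\theta)$. Eqs.~(\ref{phi}), (\ref{defs}) and (\ref{bal}) then give
\[
\delta{\bf P}_2=\bm\theta-(\bm\theta\cdot{\bf P}_2){\bf P}_2,\quad
\delta{\bf s}=\xi\,[\bm\theta-(\bm\theta\cdot{\bf s}){\bf s}],\quad
\delta(g\xi)=g\,[\bm\theta\cdot{\bf s}-\xi\,\bm\theta\cdot{\bf P}_2],
\]
so that
\begin{equation}
\delta\big({\bf P}_2-\langle g\xi{\bf s}\rangle\big)=\big\langle g\,(1-\xi^2)\,[\bm\theta-(\bm\theta\cdot{\bf s}){\bf s}]\big\rangle .
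\end{equation}
Since $|\xi|\le b<1$, this linear function of $\bm\theta$ has a positive definite matrix. By the implicit function theorem, a filter close to $\hat I$ restores (\ref{bal}) for every nearby state. The strict inequalities persist by continuity.

The open set contains all unpolarized states with $\det T\ne0$. To indicate its size, take $T_{ik}=-\frac12\delta_{ik}$. Then $S=1$, ${\bf P}_1=-{\bf b}/2$ and ${\bf P}_2={\bf b}/3$, and (\ref{small}) holds strictly for $b\le0.27$. These density matrices have full rank. They violate (\ref{old}) and lie exactly on the boundary of the incoherent description.

\section{Inequalities for convex cones}

The proof rests on a comparison of a convex cone with a half-space. A simpler comparison of this kind is used for the isotropic case in \cite{zhang}.

Let $C\ne\mathbb R^3$ be a nonempty open convex cone with indicator function $\chi_C$. It lies in a half-space, so we can define $\kappa>0$ and a unit vector ${\bf n}$ by
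\begin{equation}\label{kappa}
2\langle\chi_C\la\rangle=\kappa{\bf n}.
\end{equation}
For ${\bf u}\ne0$ put
\begin{equation}\label{V}
\begin{gathered}
{\bf V}({\bf u})=2\langle(\kappa-\chi_C)\,\la\,\sgn({\bf u}\cdot\la)\rangle,\\
\Delta({\bf u})={\bf u}\cdot{\bf V}({\bf u})=2\langle(\kappa-\chi_C)\,|{\bf u}\cdot\la|\rangle .
\end{gathered}
\end{equation}
Both quantities vanish when $C$ is a half-space. We show that {\it for every such cone}
\begin{equation}\label{cone}
\Delta({\bf u})\ge|{\bf u}|\,|{\bf n}\cdot{\bf V}({\bf u})| .
\end{equation}

First we locate the cone. By convexity, ${\bf n}\in C$. If ${\bf x}\in C$ and $t\ge0$, then $C+t{\bf x}\subset C$, so $\int_Ce^{-|{\bf y}+t{\bf x}|^2}d^3y$ does not exceed its value at $t=0$. The derivative at $t=0$ gives ${\bf n}\cdot{\bf x}\ge0$. Being open, $C$ lies in the half-space ${\bf n}\cdot{\bf x}>0$.

We may take $|{\bf u}|=1$. If ${\bf u}=\pm{\bf n}$, then ${\bf V}=0$ and there is nothing to prove. Otherwise choose axes such that
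\[
{\bf n}=(1,0,0),\qquad {\bf u}=(\cos\gamma,\sin\gamma,0),\qquad 0<\gamma<\pi .
\]
Let $\vartheta,\varphi$ be the polar and azimuthal angles of $\la$, and define
\begin{equation}
w(\varphi)=\int_0^\pi\chi_C\sin^2\vartheta\,d\vartheta,\qquad|\varphi|<\pi/2 .
\end{equation}

Next we show that $w$ is unimodal, meaning that every set $\{w>{\rm const}\}$ is an interval. The points $(x,y)$ with $(1,x,y)\in C$ form an open convex region containing the origin. Unimodality survives increasing limits, so we may assume that this region is bounded and has a smooth boundary. It is then given by $-y_2(x)<y<y_1(x)$ on an open interval of $x$, with smooth concave functions $y_i$ and $y_i(0)>0$.

Put $x=\tan\varphi$ and $h_i(\varphi)=y_i(x)\cos\varphi$. On the meridian $\varphi$ the cone occupies $-h_2<\cot\vartheta<h_1$. Hence
\[
w=L(h_1)+L(h_2),\qquad L(h)=\int_0^h\frac{dt}{(1+t^2)^2},\qquad h_1+h_2>0 .
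\]
Concavity of $y_i$ gives
\begin{equation}\label{conc}
h_i''+h_i\le0,\qquad h_i\cos\varphi-h_i'\sin\varphi=y_i-x\frac{dy_i}{dx}\ge y_i(0)>0 .
\end{equation}
At a point where $w'=0$, write $q=L'(h_1)h_1'=-L'(h_2)h_2'$. Using $L''=-4h(1+h^2)L'^2$ and the first relation (\ref{conc}), we get
\[
w''\le-4q^2\sum_ih_i(1+h_i^2)-\sum_ih_iL'(h_i).
\]
The first sum is positive because $h_1+h_2>0$. Multiplying the second relation (\ref{conc}) by $L'(h_i)$ and summing gives $\cos\varphi\sum_ih_iL'(h_i)>w'\sin\varphi=0$, so the second sum is positive too. Every stationary point of $w$ is thus a strict maximum. Since $w$ is positive on the interval considered and zero outside it, $w$ is unimodal.

We now turn to (\ref{cone}). Let ${\bf U}_-$ be the contribution to (\ref{kappa}) of the region ${\bf u}\cdot\la<0$. Then ${\bf V}=\kappa({\bf u}-{\bf n})+2{\bf U}_-$, and
\begin{equation}\label{Y}
({\bf u}+{\bf n})\cdot{\bf V}=2({\bf u}+{\bf n})\cdot{\bf U}_-=\frac{\sin\gamma}{\pi}\,Y,\qquad
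Y=\int_{-\infty}^{x_0}(x-\bar x)\,w\,d\nu .
\end{equation}
Here $w$ is regarded as a function of $x$, and
\[
d\nu=(1+x^2)^{-3/2}dx,\qquad x_0=-\cot\gamma,\qquad\bar x=x_0-\sqrt{1+x_0^2}.
\]
Direct integration shows that $\bar x$ is the $\nu$-mean of $x$ on $(-\infty,x_0)$. If $\bar w$ is the $\nu$-mean of $w$ on the same half-line, it follows that
\[
Y=\int_{-\infty}^{x_0}(x-x_1)(w-\bar w)\,d\nu\qquad\text{for any constant }x_1 .
\]

Suppose that $Y<0$. Then the interval $\{w>\bar w\}$ meets $(-\infty,x_0)$ and does not cover it. If this interval reached $x_0$, we could take its left end for $x_1$ and obtain $Y\ge0$. So it ends before $x_0$. By unimodality, $w$ is then nonincreasing and at most $\bar w$ on $[x_0,\infty)$. On this half-line $xw(x)\le xw(x_2)$, where $x_2=\max(x_0,0)$. Since $\int_{x_0}^\infty x\,d\nu>0$, we find $\int_{x_0}^\infty xw\,d\nu\le\bar w\int_{x_0}^\infty x\,d\nu$. Therefore
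\[
\int_{-\infty}^{\infty}xw\,d\nu\le Y+\bar w\int_{-\infty}^{\infty}x\,d\nu=Y<0 .
\]
But the left side is proportional to the second component of the vector (\ref{kappa}), which is zero.

This contradiction proves $({\bf u}+{\bf n})\cdot{\bf V}({\bf u})\ge0$. As ${\bf V}$ is odd, the same inequality for $-{\bf u}$ reads $({\bf u}-{\bf n})\cdot{\bf V}({\bf u})\ge0$. Together they give (\ref{cone}).

\section{Incoherent model for arbitrary analyzers}

Assume (\ref{main}), (\ref{bal}) and (\ref{small}). Let $\Phi_1$ be the map (\ref{phi}) with $T$ and ${\bf P}_1$ divided by $S$. This rescaling preserves the quantities (\ref{defs}) and the conditions (\ref{bal}), (\ref{small}), and
\[
\Phi(\hat E)=S\,\Phi_1(\hat E)+(1-S)\,e_0\,(1,{\bf P}_2).
\]
The numbers $e_0$ of an analyzer form a probability distribution, so the last term has a model with a single hidden state. It is therefore enough to treat $S=1$. The argument below does not require the rescaled matrix (\ref{rho}) to be positive.

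We use pure states with polarization ${\bf s}(\la)$ and weight $g(1+\xi)>0$:
\begin{equation}\label{G}
\hat G(\la)=g\,(1+\xi)\,(1,{\bf s}),\qquad\langle\hat G\rangle=(1,{\bf P}_2)=\Phi(\hat I).
\end{equation}
The average follows from (\ref{bal}). For ${\bf b}=0$ this is the ensemble of \cite{jevtic}, and polarized extensions of that ensemble are studied in \cite{sb}. Our contribution is the proof that it describes every analyzer.

Put
\[
N=1-{\bf b}\cdot{\bf P}_2=\langle g(1-\xi^2)\rangle,\qquad
\bm\beta=K^{-1}{\bf P}_2=2\langle\xi\la\rangle .
\]
Then $0<N\le1$, and $|\bm\beta|\le b$ by (\ref{id}). The map (\ref{phi}) is invertible: the solution of $\Phi(\hat E)=(r_0,{\bf r})$ is
\begin{equation}\label{inv}
e_0=(r_0-{\bf b}\cdot{\bf r})/N,\qquad{\bf e}=K^{-1}{\bf r}-e_0\bm\beta .
\end{equation}

We first show that {\it for a cone $C$ as in Section 5, the operator $\hat E=\Phi^{-1}(\langle\chi_C\hat G\rangle)$ is not positive definite.} By (\ref{inv}), $Ne_0=\langle\chi_Cg(1-\xi^2)\rangle$. Using (\ref{id}) and the relation $g\,{\bf c}\cdot{\bf s}=2(T{\bf c})\cdot\la$, we obtain
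\[
N(\kappa-e_0)=\langle(\kappa-\chi_C)g(1-\xi^2)\rangle
=2\big\langle[1+b^2-4({\bf c}\cdot{\bf b})^2]\,\Delta(T{\bf c})\big\rangle_c .
\]
By (\ref{cone}), $\Delta\ge0$. With $D=2\langle\Delta(T{\bf c})\rangle_c\ge0$, this gives
\begin{equation}\label{e0}
\kappa-e_0\ge(1-3b^2)D .
\end{equation}
In the same way,
\[
{\bf e}=\kappa{\bf n}+(\kappa-e_0)\bm\beta-{\bf R},\qquad
{\bf R}=2\langle(\kappa-\chi_C)\xi\la\rangle=2\langle({\bf c}\cdot{\bf b})\,{\bf V}(T{\bf c})\rangle_c .
\]
Since ${\bf c}\cdot{\bf b}=(T{\bf c})\cdot(K^{-1}{\bf b})$, the inequality (\ref{cone}) gives $|{\bf n}\cdot{\bf R}|\le|K^{-1}{\bf b}|\,D$. From (\ref{e0}) and (\ref{small}) we conclude that
\begin{equation}\label{neg}
\begin{aligned}
{\bf n}\cdot{\bf e}-e_0&=(\kappa-e_0)(1+{\bf n}\cdot\bm\beta)-{\bf n}\cdot{\bf R}\\
&\ge\big[(1-3b^2)(1-b)-|K^{-1}{\bf b}|\big]D\ge0 .
\end{aligned}
\end{equation}
Thus $e_0\le|{\bf e}|$, as asserted.

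Now take any analyzer $\hat E_1,\dots,\hat E_m$. As in \cite{nmvj,zhang}, consider the set $\mathcal S$ of all $m$-tuples $(\langle p_j\hat G\rangle)_j$ with $p_j(\la)\ge0$ and $\sum_jp_j=1$. It is convex, and it is compact because the responses form a weak-$*$ compact set. It lies in the affine space of tuples with sum $\Phi(\hat I)$. The tuple
\begin{equation}\label{X}
\hat X_j(t)=\Phi\Big(t\hat E_j+\frac{1-t}{m}\hat I\Big),\qquad0\le t\le1,
\end{equation}
belongs to $\mathcal S$ at $t=0$. We need to show that it does so at $t=1$.

Suppose not, and let $t<1$ be the last value at which it belongs to $\mathcal S$. At this boundary point $\mathcal S$ has a supporting functional $\sum_j(z_{j0}r_{j0}+{\bf z}_j\cdot{\bf r}_j)$ that is not constant on the affine space. Hence the functions $Z_j({\bf s})=z_{j0}+{\bf z}_j\cdot{\bf s}$ are not all the same. The responses that produce $\hat X_j(t)$ maximize
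\[
\Big\langle g(1+\xi)\sum_jp_jZ_j({\bf s})\Big\rangle ,
\]
so almost everywhere $p_j$ vanishes unless $Z_j$ is the largest of these functions. Two different functions $Z_j$ coincide only on a set of measure zero.

Choose $j$ with the smallest $z_{j0}$, and let $A$ be the set of indices $k$ for which $Z_k$ is the same function as $Z_j$. Then $\sum_{k\in A}p_k=\chi_C$ almost everywhere, where
\begin{equation}
C=\{{\bf x}:\ ({\bf z}_j-{\bf z}_k)\cdot K{\bf x}>(z_{k0}-z_{j0})\,|K{\bf x}|\ \text{ for all }k\notin A\}.
\end{equation}
Because $z_{k0}-z_{j0}\ge0$, this is an open convex cone. It is not $\mathbb R^3$, since some index lies outside $A$. Moreover,
\[
\Phi^{-1}(\langle\chi_C\hat G\rangle)=\sum_{k\in A}\Big(t\hat E_k+\frac{1-t}{m}\hat I\Big)
\]
is positive definite, and in particular $C$ is not empty. This contradicts (\ref{neg}). The ensemble (\ref{G}) therefore describes every analyzer, which completes the proof of the statement in Section 4.

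\section{Spin correlations with a spin-1 particle}

Let the second particle now have spin 1, with spin operator $\J$. Choose a coordinate frame with uniformly random orientation. Let ${\bf n}_1,{\bf n}_2,{\bf n}_3$ be unit vectors at $120^\circ$ to one another in its $(x,y)$ plane. Let ${\bf m}_j$ be ${\bf n}_j$ turned by $90^\circ$ about the $z$ axis. We pair two analyzers of the first particle with observables of the second:
\begin{equation}\label{tests}
\begin{aligned}
\hat E_\pm&=\tfrac12(\hat I\mp{\bf n}_1\cdot\si),&\qquad\hat W_\pm&=\pm{\bf n}_1\cdot\J,\\
\hat E_j&=\tfrac13(\hat I-{\bf n}_j\cdot\si),&\hat W_j&={\bf n}_j\cdot\J-\sqrt2\,\big[({\bf n}_j\cdot\J)^2-({\bf m}_j\cdot\J)^2\big].
\end{aligned}
\end{equation}
Denote by $Q_2$ and $Q_3$ the averages over frames of $\sum_\pm\tr[\hat W_\pm\Phi(\hat E_\pm)]$ and $\sum_j\tr[\hat W_j\Phi(\hat E_j)]$, respectively. We show that {\it every incoherent model for these analyzers obeys}
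\begin{equation}\label{new}
|Q_2|\le\frac12,\qquad Q_3\le Q_*+\frac34\sqrt{1-4Q_2^2},\qquad
Q_*=\frac{\sqrt3\,(5-\sqrt2)}{4\pi}=0.49423\ldots
\end{equation}

In the Cartesian representation, a pure spin-1 state is, up to a phase,
\[
\psi={\bf f}_1\cos\alpha+i\,{\bf f}_2\sin\alpha,\qquad0\le\alpha\le\pi/4,
\]
with real orthonormal vectors ${\bf f}_1,{\bf f}_2$. Put ${\bf f}={\bf f}_1\times{\bf f}_2$, $P=\sin2\alpha$ and $B_{ik}=f_{1i}f_{1k}-f_{2i}f_{2k}$. For a unit vector ${\bf n}$,
\[
\psi^\dagger\J\psi=P{\bf f},\qquad
\psi^\dagger({\bf n}\cdot\J)^2\psi=\tfrac12\big[1+({\bf n}\cdot{\bf f})^2-\sqrt{1-P^2}\;{\bf n}\cdot B{\bf n}\big].
\]
The first formula, with (\ref{model}) and (\ref{id}), gives
\begin{equation}\label{Q2}
|Q_2|\le\tfrac12\int P\,d\mu .
\end{equation}
For the second analyzer,
\begin{equation}\label{W}
\begin{aligned}
\psi^\dagger\hat W_j\psi={}&\Big\{P\,{\bf n}_j\cdot{\bf f}-\frac{({\bf n}_j\cdot{\bf f})^2-({\bf m}_j\cdot{\bf f})^2}{\sqrt2}\Big\}\\
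&+\sqrt{\frac{1-P^2}{2}}\;({\bf n}_j\cdot B{\bf n}_j-{\bf m}_j\cdot B{\bf m}_j).
\end{aligned}
\end{equation}
Whatever the responses, the state $\psi$ contributes to $Q_3$ at most the average over frames of $\max_j\psi^\dagger\hat W_j\psi$. We bound the maxima of the two terms separately.

The last bracket in (\ref{W}) has the form $a\cos(\phi+4\pi j/3)$, where $a^2=(B_{xx}-B_{yy})^2+4B_{xy}^2$. Rotations about $z$ leave $a$ fixed and make $\phi$ uniform, and the mean of the largest of the three cosines is $3\sqrt3/(2\pi)$. The tensor $B$ is symmetric and traceless, with $\tr B^2=2$. Each of its five orthonormal components therefore has mean square $2/5$ in a random frame, and the mean of $a^2$ is $8/5$. The second term thus contributes at most
\begin{equation}\label{second}
\frac{3\sqrt3}{2\pi}\sqrt{\frac45}\,\sqrt{1-P^2}\le\frac34\sqrt{1-P^2}.
\end{equation}

The mean maximum of the first term is a convex function of $P$. It is also even, as a rotation by $180^\circ$ about $z$ shows. Hence it is at most its value at $P=1$, which we now compute.

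Let $r$ be the length of the projection of ${\bf f}$ on the $(x,y)$ plane, and put $\zeta=r/\sqrt2$. The first term equals $r(\cos\phi_j-\zeta\cos2\phi_j)$, where $\phi_j$ is the angle between this projection and ${\bf n}_j$. In increasing order the three angles are $\pi/3-u$, $\pi/3+u$ and $\pi-u$, with $u$ uniform on $[0,\pi/3]$. The corresponding values of $\cos\phi_j-\zeta\cos2\phi_j$ are
\[
\tfrac12(\cos u+\zeta\cos2u)\pm\tfrac{\sqrt3}{2}\sin u\,(1-2\zeta\cos u),\qquad-(\cos u+\zeta\cos2u).
\]
Since $\cos u+\zeta\cos2u\ge(1-\zeta)/2>0$, the largest is one of the first two. Its mean over $u$ is
\begin{multline*}
\frac3\pi\int_0^{\pi/3}\Big[\frac{\cos u+\zeta\cos2u}{2}+\frac{\sqrt3}{2}\sin u\,|1-2\zeta\cos u|\Big]du\\
=\frac{3\sqrt3}{\pi}\Big[\frac12-\frac\zeta4+\frac{(2\zeta-1)_+^2}{4\zeta}\Big],
\end{multline*}
where $(x)_+=\max(x,0)$. Finally, $r=\sqrt{1-z^2}$ with $z$ uniform on $[0,1]$. Multiplying by $r$ and integrating, we find
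\begin{equation}\label{first}
\begin{aligned}
&\frac{3\sqrt3}{\pi}\int_0^1\Big[\frac r2-\frac{r^2}{4\sqrt2}+\frac{(\sqrt2\,r-1)_+^2}{2\sqrt2}\Big]dz\\
&\qquad=\frac{3\sqrt3}{\pi}\Big[\frac\pi8-\frac{\sqrt2}{12}+\Big(\frac5{12}-\frac\pi8\Big)\Big]=Q_* .
\end{aligned}
\end{equation}
Eqs.~(\ref{second}) and (\ref{first}) give $Q_3\le Q_*+\frac34\int\sqrt{1-P^2}\,d\mu$. The function $\sqrt{1-P^2}$ is concave and decreasing, so (\ref{Q2}) yields (\ref{new}).

Consider now the rotation invariant states
\begin{equation}\label{rv}
\hat\rho_v=\frac16\Big(\hat I\otimes\hat I-v\sum_i\hat\sigma_i\otimes\hat J_i\Big),\qquad0\le v\le1 .
\end{equation}
They are mixtures of total spins 1/2 and 3/2, with doublet fraction $(1+2v)/3$. Here $\Phi(\hat E)=\frac13(e_0\hat I-v\,{\bf e}\cdot\J)$.

Projective analyzers have a model for $v\le3/4$, as found in \cite{sb}. To verify this, take the states $\hat\tau_{\la}=\frac12[\la\cdot\J+(\la\cdot\J)^2]$, which have spin projection $+1$ on a uniformly distributed axis $\la$. Report the outcome $\frac12(\hat I+{\bf n}\cdot\si)$ when ${\bf n}\cdot\la<0$. The integral (\ref{model}) is then $\frac16\hat I-\frac18{\bf n}\cdot\J$, which is the required operator at $v=3/4$. Smaller $v$ are obtained by adding random answers.

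On the other hand, the conditional states of $\hat\rho_v$ have no tensor polarization. The quadratic terms in (\ref{tests}) drop out, and
\begin{equation}
Q_2=Q_3=2v/3 .
\end{equation}
At $v=3/4$ the inequality (\ref{new}) would require $1/2\le Q_*$, which is false. At $v=0.74998$ its right side is below $0.49972$, while $Q_3>0.49998$. The violation grows with $v$ between these two values.

This proves our second result. {\it For $0.74998\le v\le3/4$, the state (\ref{rv}) has an incoherent model for all projective analyzers of the spin-1/2 particle, but none once three-outcome analyzers are admitted.}

The effect does not depend on exact rotational symmetry. For $v<3/4$ in this range, $\hat\rho_v$ is a mixture of $\hat\rho_{3/4}$ and the unit matrix divided by 6. All states close to the latter are mixtures of factorizable ones \cite{zhsl}. So all states close to $\hat\rho_v$ have a projective model, and by continuity they still violate (\ref{new}). The example also embeds in any higher spin of the second particle, because the hidden states must lie in the support of its density matrix.

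The mechanism is simplest at $v=3/4$. There the projective data force all hidden states to be fully polarized, and such states also carry tensor polarization. Two hemispheres cancel it exactly, while three outcomes cannot cancel it and keep the required vector polarization. A saturated projective bound was used to constrain the hidden states in a related way in \cite{zchen}, for two copies of a state.

\section{Conclusions}

The inequalities (\ref{old}) are necessary conditions for a mixture of factorizable states. We have studied the wider class of incoherent models (\ref{model}), with no restriction on the analyzers.

For two spin-1/2 particles satisfying (\ref{bal}) and (\ref{small}), possibly after a filter, the single inequality $S\le1$ is complete. When it holds, no analyzer of the first particle reveals steering and no Bell inequality is violated with single pairs. This proves the conjecture of \cite{nng} on an open set of states that contains a full-dimensional piece of the steering boundary. We have not proved the conjecture outside this set.

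For spins 1/2 and 1 the corresponding equivalence is false. The inequality (\ref{new}) detects steering in an open set of states where all projective analyzers fail. The interval of $v$ that we certify is narrow, and the exact threshold of the states (\ref{rv}) for general analyzers remains to be found.

\begin{thebibliography}{99}
\bibitem{epr} A. Einstein, B. Podolsky, N. Rosen, Phys. Rev. 47 (1935) 777.
\bibitem{ll} R. Lednick\'y, V.L. Lyuboshitz, {\it Spin correlations and consequences of quantum-mechanical coherence}, Phys. Lett. B 508 (2001) 146.
\bibitem{ppt} A. Peres, Phys. Rev. Lett. 77 (1996) 1413; M. Horodecki, P. Horodecki, R. Horodecki, Phys. Lett. A 223 (1996) 1.
\bibitem{werner} R.F. Werner, Phys. Rev. A 40 (1989) 4277.
\bibitem{wjd} H.M. Wiseman, S.J. Jones, A.C. Doherty, Phys. Rev. Lett. 98 (2007) 140402.
\bibitem{jevtic} S. Jevtic, M.J.W. Hall, M.R. Anderson, M. Zwierz, H.M. Wiseman, J. Opt. Soc. Am. B 32 (2015) A40.
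\bibitem{nv} H.C. Nguyen, T. Vu, Europhys. Lett. 115 (2016) 10003.
\bibitem{han} T. Han, N. McGinnis, S. Salamat, S. Su, X. Yu, arXiv:2611.23368.
\bibitem{zc} Y. Zhang, E. Chitambar, Phys. Rev. Lett. 132 (2024) 250201; arXiv:2309.09960.
\bibitem{renner} M.J. Renner, Phys. Rev. Lett. 132 (2024) 250202.
\bibitem{zhang} Y. Zhang, {\it Exact incompatibility-breaking criterion for unital qubit channels}, arXiv:2607.27757.
\bibitem{zkc} Y.-X. Zhang, L.-C. Kwek, J.-L. Chen, arXiv:2609.14272.
\bibitem{zchen} Y.-X. Zhang, J.-L. Chen, {\it Exact POVM steering bound for high-dimensional Werner states}, arXiv:2612.03902.
\bibitem{nng} H.C. Nguyen, H.-V. Nguyen, O. G\"uhne, Phys. Rev. Lett. 122 (2019) 240401.
\bibitem{sb} Q.-C. Song, J. Bae, {\it Direction of one-way quantum steering}, arXiv:2612.48390.
\bibitem{ng} H.C. Nguyen, O. G\"uhne, Phys. Rev. Lett. 125 (2020) 230402.
\bibitem{quintino} M.T. Quintino et al., Phys. Rev. A 92 (2015) 032107.
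\bibitem{nmvj} H.C. Nguyen, A. Milne, T. Vu, S. Jevtic, J. Phys. A 51 (2018) 355302.
\bibitem{zhsl} K. \.Zyczkowski, P. Horodecki, A. Sanpera, M. Lewenstein, Phys. Rev. A 58 (1998) 883.
\end{thebibliography}

\end{document}
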